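\documentclass[11pt,letterpaper]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\def\E{{\bf E}}
\def\Pr{\mathbb{P}}
\def\eps{\epsilon}
\def\Z{\mathbb{Z}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Remark}{Remark}

\begin{document}

\title{Discrete Incremental Voting on Expanders: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In discrete incremental voting, every vertex of a connected $n$-vertex graph holds an opinion from $\{1,\ldots,k\}$. In each step a random vertex looks at a random neighbour and moves its own opinion one unit in the direction of what it sees.

Let $\lambda$ be the absolute second eigenvalue of the random walk on the graph, and $\pi$ its stationary distribution. Cooper, Radzik and Shiraga proved that if $\lambda k=o(1)$, $k=o(n/\log n)$ and $\pi_{\min}=\Theta(1/n)$, then with high probability the opinions are confined to two consecutive values after $o(n^2)$ steps.

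We give a short, self-contained proof, which follows one potential function from the first step to the last. It bounds the expected number of steps by $O(nk+n^{3/2}+\lambda n^2)$, so the conditions on $\lambda$ and $k$ can be relaxed to $\lambda=o(1)$ and $k=o(n)$. We also recover their conclusion that the winning opinion is the initial weighted average, randomly rounded.
\end{abstract}

\section{Introduction}

\paragraph{Background on pull voting.}
Pull voting is a basic way for the vertices of a network to reach agreement: vertices repeatedly copy the opinions of random neighbours until one opinion is left \cite{HP}. Copying makes no use of any numerical meaning the opinions may have. Discrete incremental voting (DIV), introduced by Cooper, Radzik and Shiraga \cite{DIV}, is a variant for integer opinions in which copying is replaced by a move of one unit. On good expanders this rule computes the rounded average of the initial opinions, although an interaction changes only one vertex and the sum of the opinions is not conserved.

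\paragraph{Incremental voting: The process.}
Let $G=(V,E)$ be a connected simple graph with $n$ vertices and $m$ edges, and write $d(v)$ for the degree of $v$. The random walk on $G$ has transition probabilities $P(v,w)=1/d(v)$ for $\{v,w\}\in E$, and stationary distribution $\pi_v=d(v)/2m$. If $1=\lambda_1\ge\cdots\ge\lambda_n$ are the eigenvalues of $P$, we put $\lambda=\max\{|\lambda_2|,|\lambda_n|\}$.

A configuration is a vector $X=(X_v:v\in V)$ of opinions from $[k]=\{1,\ldots,k\}$. In a step of the \emph{asynchronous vertex process}, an ordered pair $(v,w)$ is drawn with probability $P(v,w)/n$. We say that $v$ chooses $w$. The opinion of $v$ becomes
\[
X'_v=X_v+\operatorname{sgn}(X_w-X_v),
\]
and no other opinion changes. Write $X(t)$ for the configuration after $t$ steps, and let
\[
\tau=\min\{t\ge 0:\ \max_v X_v(t)-\min_v X_v(t)\le 1\}.
\]
The range of the opinions never grows, so from step $\tau$ onwards at most two consecutive opinions are present.

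\paragraph{Incremental voting: Results.}
The main theorem of Cooper, Radzik and Shiraga \cite[Theorem 1]{CRS} states that $\tau=o(n^2)$ with high probability, provided $\lambda k=o(1)$, $k=o(n/\log n)$ and $\pi_{\min}=\Theta(1/n)$. We prove it in the following stronger form.

\begin{theorem}\label{thm:main}
{\sc Time to reach two consecutive opinions.}\\
If $\lambda\le 1/20$, then from any initial opinions in $[k]$ the vertex process satisfies
\begin{equation}\label{eq:main}
\E[\tau]=O\left(nk+\frac{n}{\sqrt{\pi_{\min}}}+\frac{\lambda n}{\pi_{\min}}\right),
\end{equation}
where the implied constant is absolute. In particular, if $\lambda=o(1)$, $k=o(n)$ and $\pi_{\min}=\Theta(1/n)$, there is a $T=o(n^2)$ such that $\tau\le T$ with high probability.
\end{theorem}

For $\pi_{\min}=\Theta(1/n)$, the bound \eqref{eq:main} is $O(nk+n^{3/2}+\lambda n^2)$. This implies the estimate
\[
\E[\tau]=O(nk\log n+n^{5/3}\log n+\lambda kn^2+\sqrt{\lambda}\,n^2)
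\]
of \cite{CRS}. The condition $k=o(n)$ cannot be weakened: if $\floor{n/2}$ vertices start at $1$ and the others at $k$, then $\tau\ge\floor{n/2}(k-2)$.

The same potential identifies the winner. Let $c=\sum_v\pi_vX_v(0)$.

\begin{theorem}\label{thm:winner}
{\sc The winning opinion.}\\
Suppose that $\lambda=o(1)$ and $k\|\pi\|_2^2=o(1)$. Both conditions hold if $\lambda k=o(1)$. Then in the vertex process, $\floor{c}$ wins with probability $\floor{c}+1-c+o(1)$, and $\floor{c}+1$ wins with probability $c-\floor{c}+o(1)$.
\end{theorem}

This gives \cite[Theorem 2]{CRS}, with the asymptotic probabilities there read as having additive error $o(1)$. On regular graphs $\|\pi\|_2^2=1/n$, so both of our theorems apply whenever $\lambda=o(1)$ and $k=o(n)$.

\paragraph{Previous work.}
Complete graphs, random graphs and paths were studied in \cite{DIV}. The proof for expanders in \cite{CRS} removes the extreme opinions one at a time. For each removal, the expander mixing lemma is used to make the support of an extreme opinion small, with one calculation for a range of three opinions and another for four or more. The process is then coupled with two-opinion pull voting, and an estimate of Cooper and Rivera \cite{CR} shows that an extreme opinion dies out with constant probability. If it does not, the argument restarts.

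Berenbrink, Cooper, G\"otte, Hintze and Radzik \cite{BCGHR} bound the consensus time on general graphs in terms of conductance. On expanders with $\pi_{\min}=\Theta(1/n)$ they reach three consecutive opinions in $O(nk\log(nk)+\lambda^2n^2\log n)$ expected steps. They first shrink the range to $O(\log n)$ using a family of quadratic potentials, and then remove opinions singly by coupling with pull voting. For the passage from three opinions to two they invoke \cite{CRS}. This determines the winner on regular graphs when $\lambda=o(1/\log^4n)$ and $k=o(n/\log^2n)$. Their high probability statements have polynomially small failure probability, which Theorem~\ref{thm:winner} does not claim.

Several ideas below come from earlier work. Lemma~\ref{lem:drift} is a summed form of the edge-pairing calculations in \cite{DIV}. The plan of using expander mixing while a quantity is large, and random fluctuations once it is small, is that of \cite{CRS}. Convex penalties for opinions outside a central interval appear in \cite{BCGHR}, and two-sided exponential potentials are familiar from the work of Peres, Talwar and Wieder on balanced allocations \cite{PTW}. A square root was used to turn fluctuation into drift in the voter model analyses of \cite{BGKM} and \cite{CR}. Our contribution is the particular potential \eqref{eq:potential}, and the use of its minimising property in \eqref{eq:balance}.

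\paragraph{Proof outline.}
Given a pair $\{i,i+1\}$, charge each vertex $2^y-1$, where $y$ is the distance from its opinion to the pair. The potential $\Psi$ is the $\pi$-average charge for the best pair. It is a supermartingale, it is at most $2^k$, and it first vanishes at step $\tau$.

Fix a threshold $\eps\ge10\lambda$. Above $\eps$, the potential has downward drift of order at least $\min\{\Psi,\Psi^2\}/n$, so it spends $O(nk+n/\eps)$ expected steps there. Between $0$ and $\eps$, its downward jumps have second moment of order at least $\pi_{\min}\Psi/n$, so it spends $O(\eps n/\pi_{\min})$ expected steps there. Both estimates count steps over the whole run, however often the threshold is crossed, and their sum bounds $\E[\tau]$.

Thus there is no induction on the number of opinions, no special case for three opinions, no coupling and no restarting. No result about pull voting is used.

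\paragraph{Notation.}
For $A,B\subseteq V$ let $A^C=V\setminus A$, $\pi(A)=\sum_{v\in A}\pi_v$ and $Q(A,B)=\sum_{v\in A,w\in B}Q(v,w)$, where $Q(v,w)=\pi_vP(v,w)=Q(w,v)$. We write $\pi_{\min}=\min_v\pi_v$, $\|\pi\|_2^2=\sum_v\pi_v^2$ and $z_-=\max\{-z,0\}$. Logarithms are natural, and ``with high probability'' means with probability tending to $1$ as $n\to\infty$. When we analyse one step from a fixed configuration $X$, a prime marks values after the step, and $\E$ is the expectation over that step.

\section{Basic properties of the process and the potential}

For a configuration $X$, let $A_{<j}=\{v:X_v<j\}$ and $A_{>j}=\{v:X_v>j\}$. For $g:\Z\to\mathbb{R}$, let $g''(j)=g(j+1)-2g(j)+g(j-1)$.

\begin{lemma}\label{lem:drift}
{\sc Expected change in one step.} For every $g:\Z\to\mathbb{R}$,
\[
\E\Big[\sum_v\pi_v\big(g(X'_v)-g(X_v)\big)\Big]=-\frac1n\sum_{j\in\Z}g''(j)\,Q(A_{<j},A_{>j}).
\]
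\end{lemma}

\begin{proof}
Take vertices $v,w$ with $X_v=x<y=X_w$. Since $Q$ is symmetric, the events that $v$ chooses $w$ and that $w$ chooses $v$ together contribute
\[
\frac{Q(v,w)}{n}\big(g(x+1)-g(x)+g(y-1)-g(y)\big)=-\frac{Q(v,w)}{n}\sum_{x<j<y}g''(j).
\]
Sum over all such pairs.
\end{proof}

So $\sum_v\pi_vg(X_v(t))$ is a supermartingale if $g$ is convex, and a martingale if $g$ is linear. Define
\begin{equation}\label{eq:potential}
H_i=\sum_v\pi_v\left(2^{\dist(X_v,\{i,i+1\})}-1\right),\qquad \Psi=\min_{i\in\Z}H_i,
\end{equation}
and write $\Psi(t)$ for the value at $X(t)$. Then $0\le\Psi\le2^k$, and $\tau$ is the first step at which $\Psi=0$. The function $x\mapsto 2^{\dist(x,\{i,i+1\})}=\max\{2^{i-x},1,2^{x-i-1}\}$ is convex on $\Z$, so each $H_i$ is a supermartingale.

Given $X$, fix an $i$ which attains the minimum in \eqref{eq:potential}, and put $\Delta=H'_i-H_i$. Then
\begin{equation}\label{eq:super}
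0\le\Psi'\le\Psi+\Delta,\qquad \E[\Delta]\le0.
\end{equation}
The next lemma is the usual additive drift argument, applied to a concave function of $\Psi$.

\begin{lemma}\label{lem:count}
{\sc Counting steps.} Let $\phi:[0,\infty)\to\mathbb{R}$ be concave and non-decreasing, let $I$ be an interval, and let $\delta>0$. Suppose that $\E[\phi(\Psi+\Delta)]\le\phi(\Psi)-\delta$ for every configuration with $\Psi\in I$. Then the expected number of $t\ge0$ with $\Psi(t)\in I$ is at most $(\phi(2^k)-\phi(0))/\delta$.
\end{lemma}

\begin{proof}
By \eqref{eq:super} and Jensen's inequality, $\E[\phi(\Psi')]\le\E[\phi(\Psi+\Delta)]\le\phi(\Psi)$ for every configuration. Together with the hypothesis, this gives
\[
\delta\,\Pr[\Psi(t)\in I]\le\E[\phi(\Psi(t))]-\E[\phi(\Psi(t+1))].
\]
Sum over $t$, and use $0\le\Psi\le2^k$.
\end{proof}

Expansion enters only through the following standard inequality.

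\begin{lemma}\label{lem:mix}
{\sc Expander mixing.} For all $A,B\subseteq V$,
\[
|Q(A,B)-\pi(A)\pi(B)|\le\lambda\sqrt{\pi(A)\pi(A^C)\pi(B)\pi(B^C)}.
\]
\end{lemma}

\begin{proof}
Work in $\ell^2(\pi)$, with $f=\mathbf 1_A-\pi(A)$ and $g=\mathbf 1_B-\pi(B)$. The left side is $|\langle f,Pg\rangle|$ and the right side is $\lambda\|f\|\|g\|$. As $P$ is self-adjoint and $g$ is orthogonal to the constants, $\|Pg\|\le\lambda\|g\|$. Apply the Cauchy--Schwarz inequality.
\end{proof}

\section{Incremental voting on expanders}

Sections~\ref{sec:large} and~\ref{sec:small} count the steps at which $\Psi$ is above and below a threshold $\eps$, where throughout
\begin{equation}\label{eq:eps}
\eps>0,\qquad 10\lambda\le\eps\le1/2.
\end{equation}
Section~\ref{sec:main} adds the two counts to prove Theorem~\ref{thm:main}, and Section~\ref{sec:winner} proves Theorem~\ref{thm:winner}.

The update rule and $\Psi$ are invariant under translation of the opinions. In the next two proofs we therefore assume that the minimising pair for the current configuration is $\{0,1\}$, so that $\Psi=H_0$ and $\Delta=H_0'-H_0$.

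\subsection{Steps at which the potential is large}\label{sec:large}

\begin{lemma}\label{lem:large}
The expected number of $t\ge0$ with $\Psi(t)>\eps$ is at most $200\,n(k+2/\eps)$.
\end{lemma}

\begin{proof}
Fix a configuration with $\Psi>\eps$. Let $a_j=\pi(A_{<j})$, $b_j=\pi(A_{>j})$ and $p=a_1=1-b_0$. Write $H_0=U+L$, where $U$ is the contribution of the opinions above $1$, and $L$ that of the opinions below $0$. Thus, with $g(x)=\max\{2^{x-1}-1,0\}$,
\[
U=\sum_v\pi_vg(X_v)=\sum_{j\ge1}2^{j-1}b_j.
\]
The reflection $x\mapsto1-x$ of the opinions exchanges $U$ with $L$, and $p$ with $1-p$. We bound the drift in terms of the symmetric quantity
\[
R=pU+(1-p)L.
\]

For $j\ge1$ we have $a_j\ge p$ and $1-a_j=b_{j-1}$. By Lemma~\ref{lem:mix} and the inequality $\sqrt{xy}\le(x+y)/2$,
\[
Q(A_{<j},A_{>j})\ \ge\ a_jb_j-\sqrt{a_jb_j\cdot\lambda^2b_{j-1}}\ \ge\ \tfrac12\left(p\,b_j-\lambda^2b_{j-1}\right).
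\]
Also $g''(j)\ge2^{j-2}$ for $j\ge1$, and $g''(j)=0$ for $j\le0$. Hence Lemma~\ref{lem:drift} gives
\[
n\,\E[U-U']\ \ge\ \sum_{j\ge1}2^{j-3}\left(p\,b_j-\lambda^2b_{j-1}\right)\ =\ \frac{pU}{4}-\lambda^2\left(\frac{1-p}{4}+\frac U2\right).
\]
Adding the reflected inequality for $L$, we obtain
\begin{equation}\label{eq:R}
-n\,\E[\Delta]\ \ge\ \frac R4-\frac{\lambda^2(1+\Psi)}{2}.
\end{equation}

To bound $R$ from below, we use the fact that $\{0,1\}$ is the best pair. By reflection we may assume $p\le1/2$, and then $R\ge p\Psi$ and $R\ge L/2$. Moving the pair to $\{1,2\}$ raises the contribution of the opinions $x\le0$ from $L$ to $2L+p$, and lowers that of the other opinions from $U$ to at most $U/2$. Since $H_1\ge H_0$, it follows that $U\le2L+2p$, that is, $\Psi\le3L+2p$. Therefore
\begin{equation}\label{eq:balance}
\Psi^2\ \le\ 3L\Psi+2p\Psi\ \le\ 6R\,(1+\Psi).
\end{equation}
By \eqref{eq:eps} we have $\Psi/(1+\Psi)\ge\eps/2\ge5\lambda$. So \eqref{eq:R} and \eqref{eq:balance} yield
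\[
-n\,\E[\Delta]\ \ge\ \left(\frac1{24}-\frac1{50}\right)\frac{\Psi^2}{1+\Psi}\ \ge\ \frac{\Psi^2}{50(1+\Psi)}.
\]

Now take the concave increasing function $\phi(x)=\log(x+\eps)-1/(x+\eps)$. Its derivative at $\Psi$ is $(1+\Psi+\eps)/(\Psi+\eps)^2\ge(1+\Psi)/(4\Psi^2)$. As $\phi$ lies below its tangent at $\Psi$,
\[
\E[\phi(\Psi+\Delta)]\le\phi(\Psi)-\frac1{200n}.
\]
Finally $\phi(2^k)-\phi(0)\le\log(1+2^k/\eps)+1/\eps\le k+2/\eps$, and Lemma~\ref{lem:count} gives the result.
\end{proof}

\subsection{Steps at which the potential is small}\label{sec:small}

\begin{lemma}\label{lem:small}
The expected number of $t\ge0$ with $0<\Psi(t)\le\eps$ is at most $64\,\eps n/\pi_{\min}$.
\end{lemma}

\begin{proof}
Fix a configuration with $0<\Psi\le\eps$. Let $Y_v=\dist(X_v,\{0,1\})$ and $B_j=\{v:Y_v\ge j\}$, so that $\Psi=\sum_{j\ge1}2^{j-1}\pi(B_j)$. For $j\ge1$ we have $\pi(B_j)\le\Psi\le1/2$, and so by Lemma~\ref{lem:mix},
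\[
Q(B_j,B_j^C)\ge(1-\lambda)\pi(B_j)\pi(B_j^C)\ge\pi(B_j)/4.
\]
If $v$ chooses a vertex $w$ with $Y_w<Y_v$, then $Y_v$ falls by one, and $\Delta_-=\pi_v2^{Y_v-1}\ge\pi_{\min}$. Hence
\begin{equation}\label{eq:noise}
\E[\Delta_-^2]\ \ge\ \frac{\pi_{\min}}{n}\sum_{v,w:\,Y_w<Y_v}Q(v,w)\,2^{Y_v-1}\ \ge\ \frac{\pi_{\min}}{n}\sum_{j\ge1}2^{j-2}Q(B_j,B_j^C)\ \ge\ \frac{\pi_{\min}\Psi}{8n}.
\end{equation}
For the middle inequality, note that the pair $(v,w)$ appears in $Q(B_j,B_j^C)$ exactly when $Y_w<j\le Y_v$, and that $\sum_{j=1}^{Y_v}2^{j-2}<2^{Y_v-1}$.

Take the concave non-decreasing function $\phi(x)=\sqrt{\min\{x,\eps\}}$. By concavity of the square root when $\Delta\ge0$, and by Taylor's theorem when $-\Psi\le\Delta<0$,
\[
\phi(\Psi+\Delta)\ \le\ \sqrt{\Psi+\Delta}\ \le\ \sqrt\Psi+\frac{\Delta}{2\sqrt\Psi}-\frac{\Delta_-^2}{8\Psi^{3/2}}.
\]
Taking expectations, and using $\E[\Delta]\le0$, \eqref{eq:noise} and $\Psi\le\eps$, we get
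\[
\E[\phi(\Psi+\Delta)]\le\phi(\Psi)-\frac{\pi_{\min}}{64n\sqrt\eps}.
\]
Since $\phi(2^k)-\phi(0)=\sqrt\eps$, Lemma~\ref{lem:count} gives the result.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:main}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
We have $\Psi(t)>0$ for every $t<\tau$. By Lemmas~\ref{lem:large} and~\ref{lem:small},
\[
\E[\tau]\le200\,nk+\frac{400\,n}{\eps}+\frac{64\,\eps n}{\pi_{\min}}.
\]
As $\lambda\le1/20$, the choice $\eps=\max\{10\lambda,\frac12\sqrt{\pi_{\min}}\}$ satisfies \eqref{eq:eps}, and it gives \eqref{eq:main}.

If $\lambda=o(1)$, $k=o(n)$ and $\pi_{\min}=\Theta(1/n)$, then \eqref{eq:main} shows that $\E[\tau]\le\eta n^2$ for some $\eta=o(1)$ which does not depend on the initial opinions. Put $T=\sqrt\eta\,n^2=o(n^2)$. Markov's inequality gives $\Pr[\tau>T]\le\sqrt\eta=o(1)$.
\end{proof}

\subsection{Distribution of the winning opinion}\label{sec:winner}

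\begin{proof}[{\bf Proof of Theorem~\ref{thm:winner}}]
Since $Q(v,v)=0$, Lemma~\ref{lem:mix} with $A=B=\{v\}$ gives $\pi_v\le\lambda$. Thus $\|\pi\|_2^2\le\lambda$, and $\lambda k=o(1)$ implies both conditions of the theorem.

Unless all opinions agree, some vertex can lower its opinion by choosing a neighbour which holds the minimum. So consensus is reachable from every configuration and, as the state space is finite, it occurs almost surely. Let $F$ be the winning opinion. For $j\in\Z$ put $f_j(x)=\max\{1-|x-j|,0\}$, so that $\Pr[F=j]=\E[f_j(F)]$. We must show that $\E[f_j(F)]=f_j(c)+o(1)$.

Let $\eps=\max\{10\lambda,\|\pi\|_2\}=o(1)$, and let $\sigma$ be the first step at which $\Psi\le\eps$. By Lemma~\ref{lem:drift}, $M(t)=\sum_v\pi_vX_v(t)$ is a bounded martingale. Its increments have conditional second moment at most $\|\pi\|_2^2/n$. Orthogonality of the increments and Lemma~\ref{lem:large} give
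\begin{equation}\label{eq:mean}
\E[(M(\sigma)-c)^2]\ \le\ \frac{\|\pi\|_2^2}{n}\,\E[\sigma]\ \le\ 200\left(k\|\pi\|_2^2+2\|\pi\|_2\right)=o(1).
\end{equation}

Write $\E_\sigma$ for expectation conditional on the process up to step $\sigma$. Let $\{i,i+1\}$ be a minimising pair at that step, and let $F^*$ be the member of this pair nearest to $F$. From step $\sigma$ onwards, $M$ is a bounded martingale with limit $F$, and $H_i$ is a bounded supermartingale with limit $2^{|F-F^*|}-1\ge|F-F^*|$. Hence
\[
\E_\sigma[F]=M(\sigma),\qquad \E_\sigma|F-F^*|\le\eps.
\]
The function $f_j$ is affine on $[i,i+1]$, so $\E_\sigma[f_j(F^*)]=f_j(\E_\sigma[F^*])$. It is also $1$-Lipschitz, so replacing $F^*$ by $F$ changes each side of this equation by at most $\eps$. Therefore $|\E_\sigma[f_j(F)]-f_j(M(\sigma))|\le2\eps$, and by \eqref{eq:mean},
\[
|\Pr[F=j]-f_j(c)|\ \le\ 2\eps+\E|M(\sigma)-c|\ =\ o(1).\qedhere
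\]
\end{proof}

As in \cite{CRS}, the conclusions extend on nearly regular graphs to the \emph{edge process}, in which $(v,w)$ is a uniformly random ordered pair of adjacent vertices.

\begin{Remark}
Apart from the inequality $\pi_v\le\lambda$, the proofs above hold for any irreducible reversible $P$. Suppose all degrees are $(1-o(1))D$, where $D$ is the maximum degree. Put $\tilde P(v,w)=1/D$ on edges, and $\tilde P(v,v)=1-d(v)/D$. This chain has uniform stationary distribution, and its vertex process becomes the edge process when the steps with $v=w$ are deleted.

The matrix $P$ is similar to the symmetric matrix with entries $1/\sqrt{d(v)d(w)}$ on edges, which differs from $\tilde P$ by a symmetric matrix with absolute row sums $o(1)$. Corresponding eigenvalues of $P$ and $\tilde P$ therefore differ by $o(1)$. So if $\lambda=o(1)$ and $k=o(n)$, the edge process has $\tau=o(n^2)$ with high probability, and the conclusion of Theorem~\ref{thm:winner} holds with $c$ the unweighted initial average.
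\end{Remark}

\end{document}
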